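\documentclass[a4paper,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ze}{\zeta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sinint}{\operatorname{Si}}

\begin{document}

\title[Korevaar's prime-pair formula]
{A short proof of Korevaar's prime-pair formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11P32; Secondary: 11M26}


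\begin{abstract}
The prime-pair conjecture of Hardy and Littlewood concerns the boundary
behavior of certain Dirichlet series. Korevaar expressed weighted sums of
these series by a double sum over the complex zeros of the zeta function.
His proof deforms both paths in a repeated complex integral. We obtain
the full theorem, without Riemann's Hypothesis, from one application of
the residue theorem to a rectangle. By Parseval's formula the double sum
is a bounded quadratic form on $L^2(\mathbb R)$, evaluated at a single
sum over the zeros. That sum converges in $L^2$, and an explicit formula
identifies its limit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
For $r\ge1$ let $\pi_{2r}(x)$ count the primes $p\le x$ for which $p+2r$
is also prime. The prime-pair conjecture (PPC) of Hardy and Littlewood
\cite{HL23} predicts that
\begin{equation}\label{eq:1.1}
\pi_{2r}(x)\sim 2C_{2r}\frac{x}{\log^2x},\qquad
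C_{2r}=\prod_{p>2}\Big\{1-\frac1{(p-1)^2}\Big\}
\prod_{p|r,\,p>2}\frac{p-1}{p-2}.
\end{equation}
Korevaar translated this into a statement about the zeros of $\ze(s)$.
His main theorem \cite[Theorem 3.1]{Ko08a} equates a weighted sum of
prime-pair series with a double sum over the zeros, up to explicit polar
terms and a well-behaved remainder. Our purpose is to give a simpler
proof of it. The link with the PPC is provided by a Tauberian theorem,
which we need only for Corollary \ref{cor:3.2}.

\begin{theorem}[Korevaar \cite{Ko05}]\label{the:1.1}
Suppose that $a_n\ge0$ and that $f(w)=\sum a_nn^{-w}$ converges for
$\re w>1$. Then $\sum_{n\le x}a_n\sim Cx$ holds precisely when
$f(w)-C/(w-1)$ has good boundary behavior as $\re w\searrow1$.
\end{theorem}

Here \emph{good boundary behavior} means convergence, in the sense of
distributions, to a limit which agrees on each finite interval with the
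Fourier transform of a bounded function tending to zero at infinity.
A function which is holomorphic across the boundary line has this
property.

The proof of the main theorem in \cite{Ko08a} represents the prime-pair
sum by a repeated integral over two bent paths. The paths are moved
across the zeros one after the other, with Stirling's formula and a
two-dimensional convergence lemma to control each stage. This yields
nine residue terms and several integrals, which have to be continued
analytically, and a further argument leads to square partial sums.
The same integral is used under Riemann's Hypothesis (RH) by Korevaar
\cite{Ko08b} and by Korevaar and te Riele \cite{KR10}, who describe the
poles of the remainder. Related results are in \cite{Ko09} and
\cite{Ko12}.

We begin at the other end, with the sum over the zeros. In Section
\ref{sec:4} its terms are recognized as values of a bounded bilinear form
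on $L^2(\mathbb R)$. The convergence of the double sum then follows from
that of a single series, which is handled by dominated convergence in
Section \ref{sec:5}. This series does not involve the weights, so the
estimates are easily made uniform in the weight parameter. In Section
\ref{sec:6} it only remains to expand a square. No repeated contour
integral occurs, and no double series over zeros has to be estimated.

Several ingredients are classical. Squaring an explicit formula in one
variable is the method of Montgomery \cite{Mo73}; see also Goldston and
Montgomery \cite{GM87}. Our explicit formula is a smoothed form of
Landau's formula for $\sum_{n\le x}\La(n)n^{-s}$ \cite{La09}, and the
bound for its partial sums is modeled on the truncated Perron formula and
on Gonek's estimate for $\sum x^\rho$ \cite{Go93}. For Goldbach sums,
Cantarini, Gambini and Zaccagnini \cite{CGZ24} have used a related
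transfer of derivatives to the weight. The elementary treatment of zero
and odd differences in Section \ref{sec:6}, and the deduction of the
corollary, follow \cite{Ko08a}. Pintz \cite{Pi26} refers to a recently
announced proof of RH. We make no use of it: on the real parts of the
complex zeros we need only that they lie strictly between $0$ and $1$.

\section{Auxiliary functions}\label{sec:2}
We write $s=\si+i\tau$ and $\psi(u)=\sum_{n\le u}\La(n)$, where $\La$ is
von Mangoldt's function. The series attached to the difference $2r$ is
\begin{equation}\label{eq:2.1}
D_{2r}(s)=\sum_{n=1}^\infty\frac{\La(n)\La(n+2r)}{n^s(n+2r)^s}
\qquad(\si>1/2).
\end{equation}
It differs from $\sum\La(n)\La(n+2r)n^{-2s}$ by a function holomorphic
for $\si>0$. By partial summation, \eqref{eq:1.1} is equivalent to
$\sum_{n\le x}\La(n)\La(n+2r)\sim2C_{2r}x$. Hence by Theorem
\ref{the:1.1} it is equivalent to good boundary behavior, as
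$\si\searrow1/2$, of
\begin{equation}\label{eq:2.2}
G_{2r}(s)=D_{2r}(s)-\frac{C_{2r}}{s-1/2}.
\end{equation}

\medskip\noindent{\scshape Weights.}
As in \cite{Ko08a}, a \emph{smooth sieving function} is an even function
$E$ with support $[-1,1]$ and $E(0)=1$, nonincreasing on $[0,\infty)$,
such that $E,E',E''$ are absolutely continuous on $\mathbb R$ and $E'''$
has bounded variation. For $\la>0$ put $E^\la(u)=E(u/\la)$ and
\begin{equation}\label{eq:2.3}
A^E=\int_0^1E(u)\,du,\qquad
V^\la(s)=2\sum_{0<2r\le\la}E(2r/\la)D_{2r}(s).
\end{equation}
Our Fourier transform is $\hat f(t)=\int_{\mathbb R}f(x)e^{-itx}dx$.
Since $\hat E^\la(t)\ll_\la(1+|t|)^{-4}$, the integral
\begin{equation}\label{eq:2.4}
M^\la(z)=\frac1\pi\int_0^\infty\hat E^\la(t)\,t^{-z}\,dt
\end{equation}
is holomorphic for $-3<\re z<1$. No other values of $z$ will occur.

\medskip\noindent{\scshape Facts about zeta.}
The complex zeros $\rho=\be+i\ga$ are counted with multiplicity. Besides
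Chebyshev's bound $\psi(u)\ll u$ we use three standard facts; cf.\
Davenport \cite[Chapters 12--17]{Da00}.
\begin{enumerate}
\item[(Z1)] One has $0<\be<1$, and for $R\ge2$ there are $O(\log R)$
zeros with $R\le|\ga|\le R+1$.
\item[(Z2)] Each interval $[T,T+1]$ with $T\ge2$ contains a number $R$
such that $(\ze'/\ze)(w)\ll\log^2R$ for $-1\le\re w\le2$, $\im w=\pm R$.
We call these numbers $R$ \emph{admissible}.
\item[(Z3)] For fixed $\de>0$ and $-1\le\re w\le-\de$, the functional
equation gives $(\ze'/\ze)(w)\ll\log(|\im w|+2)$.
\end{enumerate}

\section{Results}\label{sec:3}
For $1/2<\si<1$ and $\ze(s)\ne0$, Korevaar's sum is
\begin{align}\label{eq:3.1}
\Si^\la(s)&=\Big\{\frac{\ze'(s)}{\ze(s)}\Big\}^2
+2\frac{\ze'(s)}{\ze(s)}\sum_\rho\Ga(\rho-s)M^\la(\rho-s)
\cos\frac{\pi(\rho-s)}2\\
&\quad+\sum_{\rho,\,\rho'}\Ga(\rho-s)\Ga(\rho'-s)M^\la(\rho+\rho'-2s)
\cos\frac{\pi(\rho-\rho')}2.\notag
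\end{align}
The series are understood as limits of the sums over $|\ga|<R$,
$|\ga'|<R'$. We will see that $R$ and $R'$ may tend to infinity through
all real values, jointly or one after the other, always with the same
result. This covers both the square and the iterated summation of
\cite{Ko08a}.

\begin{theorem}\label{the:3.1}
Let $E$ be a smooth sieving function and let $\la>0$. The series in
\eqref{eq:3.1} converge in the sense just described, and $\Si^\la$
extends holomorphically to the whole strip $\{1/2<\si<1\}$. There
\begin{align}
V^\la(s)&=-\frac{1/4}{(s-1/2)^2}+\frac{A^E\la}{s-1/2}
+\Si^\la(s)+H^\la(s)\label{eq:3.2}\\
&=\frac{A^E(\la-1)}{s-1/2}+\Si^\la(s)-\Si^1(s)+H^\la(s)-H^1(s),
\label{eq:3.3}
\end{align}
where $H^\la$ is meromorphic for $1/4<\si<1$, with poles at most at the
points $\rho/2$. In particular $H^\la$ is holomorphic for $1/2\le\si<1$,
and under RH for $1/4<\si<1$. Uniformly for real $s\in[1/2,3/4]$ one has
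$H^\la(s)=O(\la\log\la)$ as $\la\to\infty$.
\end{theorem}

Korevaar's criterion \cite[Corollary 3.2]{Ko08a} is a consequence. Set
\begin{align*}
B(\la)&=2\sum_{0<2r\le\la}E(2r/\la)C_{2r}-A^E(\la-1),\\
G^\la(s)&=\Si^\la(s)-\Si^1(s)-\frac{B(\la)}{s-1/2}.
\end{align*}

\begin{corollary}\label{cor:3.2}
Let $m\ge1$ and assume \eqref{eq:1.1} for $1\le r<m$. Take any smooth
sieving function $E$ and any $\la\in(2m,2m+2]$. Then \eqref{eq:1.1} holds
for $r=m$ exactly when $G^\la(s)$ has good boundary behavior as
$\si\searrow1/2$.
\end{corollary}

\section{Bilinear representation for $E^\la(u-v)$}\label{sec:4}
By the smoothness of $E$, the distribution
$$\mu^\la=(1-d^2/dh^2)^2E^\la=E^\la-2(E^\la)''+(E^\la)''''$$
is a finite even measure. Its total variation satisfies
$\|\mu^\la\|\ll\la+\la^{-1}+\la^{-3}$. We define a symmetric bilinear
form by
$$[f,g]=\int_{\mathbb R}\int_{\mathbb R}f(x)g(x+h)\,dx\,d\mu^\la(h).$$
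For conjugate exponents $p,q$, H\"older's inequality gives absolute
convergence and
\begin{equation}\label{eq:4.1}
|[f,g]|\le\|\mu^\la\|\,\|f\|_p\,\|g\|_q.
\end{equation}
For $f,g\in L^2$, Parseval's formula gives
\begin{equation}\label{eq:4.2}
[f,g]=\frac1{2\pi}\int_{\mathbb R}
(1+t^2)^2\hat E^\la(t)\hat f(-t)\hat g(t)\,dt.
\end{equation}
The factor $(1+t^2)^2$ is removed by convolving $f$ and $g$ with
$$\ka(x)=xe^{-x}\quad(x>0),\qquad\ka(x)=0\quad(x\le0),$$
because $\hat\ka(t)=(1+it)^{-2}$. In particular, by Fourier inversion,
\begin{equation}\label{eq:4.3}
[\ka(\cdot-u),\ka(\cdot-v)]=E^\la(u-v),\qquad[\ka,\ka]=1.
\end{equation}

Translates of $\ka$ will represent the primes. The zeros will be
represented by the functions
$$g_z(x)=\int_0^xu^{z-1}\ka(x-u)\,du\qquad(\re z>0).$$
From now on all functions of $x$ vanish for $x\le0$, formulas are stated
for $x>0$, and $X=x+2$. We note that
\begin{equation}\label{eq:4.4}
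x/u\le1+x-u\qquad(1\le u\le x).
\end{equation}

\begin{lemma}\label{lem:4.1}
As a function of $z$, $g_z(x)$ extends holomorphically to $\{\re z>-1\}$,
apart from a simple pole at $z=0$ with residue $\ka(x)$. For fixed
$a\in(0,1)$ and $\de>0$,
\begin{equation}\label{eq:4.5}
g_z(x)\ll X^{\re z-1}\min(1,X^2/|z|^2)
\qquad(-a\le\re z\le1,\ |z|\ge\de).
\end{equation}
\end{lemma}

\begin{proof}
Integrating by parts once and then again, we get
\begin{align*}
g_z(x)&=\frac1z\int_0^xu^z\ka'(x-u)\,du\\
&=\frac1{z(z+1)}\Big\{x^{z+1}+\int_0^xu^{z+1}\ka''(x-u)\,du\Big\}.
\end{align*}
The first line gives the continuation and the residue. The second gives
the bound $O(X^{\re z+1}/|z|^2)$, which is all that is needed when
$x\le1$. For $x>1$ we also integrate by parts on $(0,1)$ only:
$$g_z(x)=\int_1^xu^{z-1}\ka(x-u)\,du
+\frac1z\Big\{\ka(x-1)+\int_0^1u^z\ka'(x-u)\,du\Big\}.$$
By \eqref{eq:4.4} one has $|u^{z-1}|\le x^{\re z-1}(1+x-u)^2$ in the
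first integral, which is therefore $O(x^{\re z-1})$. The rest is
$O(xe^{-x})$.
\end{proof}

\begin{lemma}\label{lem:4.2}
Let $z,w\ne0$ have real parts in $(-1,1/2)$. Then $g_z,g_w\in L^2$, and
\begin{align*}
[\ka,g_w]&=\Ga(w)M^\la(w)\cos(\pi w/2),\\
[g_z,g_w]&=\Ga(z)\Ga(w)M^\la(z+w)\cos\{\pi(z-w)/2\}.
\end{align*}
\end{lemma}

\begin{proof}
Square integrability follows from \eqref{eq:4.5}. For $\re p>0$,
$$\int_0^\infty g_z(x)e^{-px}dx=\Ga(z)p^{-z}(1+p)^{-2}.$$
This is the convolution theorem when $\re z>0$, and it holds for the
other $z$ by analytic continuation. Letting $\re p\searrow0$ we find
$\hat g_z(t)=\Ga(z)(it)^{-z}\hat\ka(t)$. Insert this in \eqref{eq:4.2}
and combine $t$ with $-t$. Since
$$(-it)^{-z}(it)^{-w}+(it)^{-z}(-it)^{-w}
=2t^{-z-w}\cos\{\pi(z-w)/2\}\qquad(t>0),$$
the second formula follows from \eqref{eq:2.4}. For the first, omit the
factor $\Ga(z)$ and put $z=0$.
\end{proof}

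\section{The complex integral for the single sum}\label{sec:5}
Fix $a\in(3/4,1)$. For $1/4<\si<a$ define
\begin{align*}
F_s(x)&=\int_0^\infty u^{-s}\ka(x-u)\,d\{u-\psi(u)\}\\
&=g_{1-s}(x)-\sum_n\La(n)n^{-s}\ka(x-n),\\
Q_s(x)&=-\frac1{2\pi i}\int_{-a-i\infty}^{-a+i\infty}
\frac{\ze'}{\ze}(s+z)\,g_z(x)\,dz.
\end{align*}
Neither function depends on $E$ or $\la$. From \eqref{eq:4.4},
\eqref{eq:4.5}, (Z3) and $\La(n)\le\log n$ we obtain, locally uniformly
in $s$,
\begin{align}
|F_s(x)|&\le\int_0^\infty u^{-\si}\ka(x-u)\,d\{u+\psi(u)\}
\ll X^{-\si}\log X,\label{eq:5.1}\\
Q_s(x)&\ll X^{-a-1}\int_0^\infty\min(1,X^2/y^2)\log(y+2)\,dy
\ll X^{-a}\log X.\label{eq:5.2}
\end{align}
In particular $F_s(x)$ and $Q_s(x)$ are holomorphic in $s$.

\begin{proposition}\label{prop:5.1}
Let $1/2<\si<a$ and $\ze(s)\ne0$. As $R\to\infty$, the sums
$Y_R=\sum_{|\ga|<R}g_{\rho-s}$ converge in $L^2(\mathbb R)$. Their limit
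$Y$ satisfies
\begin{equation}\label{eq:5.3}
\frac{\ze'(s)}{\ze(s)}\,\ka+Y=F_s+Q_s.
\end{equation}
\end{proposition}

\begin{proof}
Fix $c\in(1,\si+1/2)$ and put $b=c-\si$, so that $0<b<1/2$. Implied
constants may depend on $s,a,c$. Let $R\ge2|\tau|+2$ be admissible, and
let $W_R$ be the positively oriented rectangle with vertices
$\si-a\pm iR$ and $c\pm iR$. The residues at $w=s$, $w=\rho$ and $w=1$
give
\begin{equation}\label{eq:5.4}
\frac{\ze'(s)}{\ze(s)}\,\ka(x)+Y_R(x)-g_{1-s}(x)
=\frac1{2\pi i}\int_{W_R}\frac{\ze'}{\ze}(w)\,g_{w-s}(x)\,dw.
\end{equation}
For each side of $W_R$ we find the pointwise limit of its contribution,
and a majorant in $L^2$ which is independent of $R$.

\smallskip
(i) The left side tends to $Q_s(x)$, and it is $O(X^{-a}\log X)$ as in
\eqref{eq:5.2}.

\smallskip
(ii) By (Z2) and \eqref{eq:4.5}, the horizontal sides contribute
\begin{equation}\label{eq:5.5}
\ll X^{b-1}\min(1,X^2/R^2)\log^2R.
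\end{equation}
This tends to $0$ and is $O(X^{b-1}\log^2X)$.

\smallskip
(iii) The right side contributes $-\sum_n\La(n)I_n$, where
$$I_n=\frac1{2\pi i}\int_{c-iR}^{c+iR}n^{-w}g_{w-s}(x)\,dw.$$
For bounded $x$ one has $I_n\ll n^{-c}$ uniformly in $R$, by
\eqref{eq:4.5}. Mellin inversion gives $I_n\to n^{-s}\ka(x-n)$, so the
limit of the contribution is $F_s(x)-g_{1-s}(x)$. We claim that the
contribution is $O(X^{b-1})$, and for this we may assume $x\ge2$.

Put $\phi(u)=u^{c-s}\ka(x-u)$ and $\sinint(y)=\int_0^y(\sin t)\,dt/t$.
Insert the definition of $g_{w-s}$, integrate over $w$, and then
integrate by parts:
\begin{align*}
\pi n^cI_n
&=\int_0^x\phi(u)\,\frac{\sin\{R\log(u/n)\}}{\log(u/n)}\,\frac{du}u\\
&=\int_0^x\phi'(u)\Big\{\sinint\Big(R\log\frac xn\Big)
-\sinint\Big(R\log\frac un\Big)\Big\}\,du.
\end{align*}
For real $y,y'$ one has
$\sinint(y)-\sinint(y')\ll\min(1,|y-y'|/|y|)$, with the minimum read as
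$1$ if $y=0$. Indeed, use $|(\sin t)/t|\le2/|y|$ when $|y-y'|<|y|/2$,
and the boundedness of $\sinint$ otherwise. In our case $R$ cancels from
the quotient $|y-y'|/|y|$, and the difference in braces is
$$\ll\min\Big(1,\frac{\log(x/u)}{|\log(x/n)|}\Big)
\le\Big(1+x\log\frac xu\Big)\theta_n,\qquad
\theta_n=\min\Big(1,\frac1{x|\log(x/n)|}\Big).$$
Next, $\phi'(u)\ll(u^{b-1}+u^b)(1+x-u)e^{u-x}$, and hence
$$\int_0^x|\phi'(u)|\Big(1+x\log\frac xu\Big)du\ll x^b.$$
Here the range $u<x/2$ contributes $O(x^4e^{-x/2})$, while for
$u\ge x/2$ one uses $x\log(x/u)\le2(x-u)$. Thus
$I_n\ll x^bn^{-c}\theta_n$. Finally, $\theta_n\ll1/(1+|x-n|)$ for
$x/2\le n\le2x$, and $\theta_n\ll1/x$ for all other $n$. Since $c>1$,
$$\sum_n\La(n)|I_n|\ll x^b(x^{-c}\log^2x+x^{-1})\ll x^{b-1},$$
as claimed.

\smallskip
The three majorants belong to $L^2$ because $a>1/2>b$. Dominated
convergence in \eqref{eq:5.4} proves the proposition for admissible $R$.
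Passing from an arbitrary large $R$ to an admissible number in $[R,R+1]$
changes $Y_R$ by $O(\log R)$ terms, by (Z1). Each of them is
$\ll X^{-\si}\min(1,X^2/R^2)$. As $-\si<b-1$, the change satisfies the
bound \eqref{eq:5.5}, and so it tends to $0$ in $L^2$.
\end{proof}

\section{Proofs of the results in Section \ref{sec:3}}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{the:3.1}]
The number $a$ may be taken arbitrarily close to $1$, so it is enough to
work with $\si<a$. Call a function of $s$ \emph{negligible} if it extends
holomorphically to $\{1/4<\si<a\}$ for each $\la>0$, and is
$O(\la\log\la)$ on $[1/2,3/4]$ as $\la\to\infty$. We write $\equiv$ for
equality up to a negligible function.

\smallskip\noindent{\scshape The zeros.}
Let $1/2<\si<a$ and $\ze(s)\ne0$. By Lemma \ref{lem:4.2}, the partial
sums of the two series in \eqref{eq:3.1} are $[\ka,Y_R]$ and
$[Y_R,Y_{R'}]$. By \eqref{eq:4.1} and Proposition \ref{prop:5.1} they
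tend to $[\ka,Y]$ and $[Y,Y]$, whether $R,R'\to\infty$ jointly or in
succession. Since $[\ka,\ka]=1$, formula \eqref{eq:5.3} gives
\begin{equation}\label{eq:6.1}
\Si^\la(s)=[F_s+Q_s,F_s+Q_s]=[F_s,F_s]+[Q_s,Q_s+2F_s].
\end{equation}
The locally uniform majorants \eqref{eq:5.1} and \eqref{eq:5.2} show
that the right-hand side is holomorphic throughout $\{1/2<\si<a\}$. This
is the required extension of $\Si^\la$. In the wider strip
$\{1/4<\si<a\}$ they provide a majorant in $L^{4/3}$ for $Q_s$ and one
in $L^4$ for $Q_s+2F_s$. Hence by \eqref{eq:4.1} the last term of
\eqref{eq:6.1} is holomorphic there, and it is $O(\|\mu^\la\|)=O(\la)$
on $[1/2,3/4]$. Thus $\Si^\la(s)\equiv[F_s,F_s]$.

For $\si>1/2$, the bound \eqref{eq:5.1} justifies Fubini's theorem, and
\eqref{eq:4.3} gives
\begin{align}\label{eq:6.2}
[F_s,F_s]&=\int_0^\infty\!\!\int_0^\infty(uv)^{-s}E^\la(u-v)\,
d\{u-\psi(u)\}\,d\{v-\psi(v)\}\\
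&=T^\la(s)+U^\la(s),\notag
\end{align}
where
\begin{align*}
T^\la(s)&=\sum_{k,\,n}\La(k)\La(n)(kn)^{-s}E^\la(k-n),\\
U^\la(s)&=\int_0^\infty u^{-s}J(u)\,d\nu(u),
\end{align*}
with $\nu(u)=u-2\psi(u)$ and $J(u)=\int_0^\infty v^{-s}E^\la(u-v)\,dv$.

\smallskip\noindent{\scshape The sum $T^\la(s)$.}
The terms with $k-n$ even and nonzero add up to $V^\la(s)$. If $k-n$ is
odd, one of $k,n$ has to be a power $2^j$. For each $j$ there are
$O(\la+1)$ such terms, each of size $O(2^{-j/4})$ when $\si\ge1/4$, so
their sum is negligible. The terms with $k=n$ agree with those of
$(\ze'/\ze)'(2s)=\sum\La(n)(\log n)n^{-2s}$, except at the powers $p^j$
with $j\ge2$. The series over these powers converge absolutely for
$\si>1/4$. Therefore
\begin{equation}\label{eq:6.3}
T^\la(s)\equiv V^\la(s)+(\ze'/\ze)'(2s).
\end{equation}

\smallskip\noindent{\scshape The integral $U^\la(s)$.}
Put $L=2\la+1$. The function $E^\la$ lies between $0$ and $1$, has
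support $[-\la,\la]$ and has integral $2A^E\la$. Hence, locally uniformly
for $0<\si<1$,
$$J(u)\ll L^{1-\si}\quad(u\le L),\qquad
J(u)-2A^E\la u^{-s}\ll\la^2u^{-\si-1}\quad(u>L),$$
the second estimate by the mean value inequality for $v^{-s}$. Now write
\begin{align}\label{eq:6.4}
&U^\la(s)-2A^E\la\int_1^\infty u^{-2s}d\nu
=\int_0^Lu^{-s}J(u)\,d\nu\\
&\qquad-2A^E\la\int_1^Lu^{-2s}d\nu
+\int_L^\infty u^{-s}\{J(u)-2A^E\la u^{-s}\}\,d\nu.\notag
\end{align}
The variation of $\nu$ on $[0,u]$ is $O(u)$ by Chebyshev's bound. Thus
the three terms on the right are holomorphic for $0<\si<1$. On
$[1/2,3/4]$ they are $O(L)$, $O(\la\log L)$ and $O(\la^2/L)$,
respectively. They are therefore negligible, and
\begin{equation}\label{eq:6.5}
U^\la(s)\equiv2A^E\la\int_1^\infty u^{-2s}d\nu
=2A^E\la\Big\{\frac1{2s-1}+2\,\frac{\ze'(2s)}{\ze(2s)}\Big\}.
\end{equation}

\smallskip\noindent{\scshape Conclusion.}
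The only poles of $\eta(w)=(\ze'/\ze)(w)+1/(w-1)$ in $\{\re w>0\}$ are
the zeros $\rho$. Combining $\Si^\la\equiv T^\la+U^\la$ with
\eqref{eq:6.3} and \eqref{eq:6.5}, we obtain
$$V^\la(s)\equiv-\frac1{(2s-1)^2}+\frac{2A^E\la}{2s-1}+\Si^\la(s)
-\eta'(2s)-4A^E\la\,\eta(2s).$$
This is \eqref{eq:3.2} with
$H^\la(s)\equiv-\eta'(2s)-4A^E\la\,\eta(2s)$, and all the assertions
about $H^\la$ follow. Since $V^1=0$, subtraction of the case $\la=1$
gives \eqref{eq:3.3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3.2}]
Since $E(1)=0$, formulas \eqref{eq:2.2} and \eqref{eq:3.3} give
$$G^\la(s)=2\sum_{r=1}^mE(2r/\la)G_{2r}(s)-H^\la(s)+H^1(s).$$
The terms with $r<m$ have good boundary behavior by hypothesis, and
$H^\la-H^1$ is holomorphic across $\{\si=1/2\}$. As $E(2m/\la)>0$, the
boundary behavior of $G^\la$ is good exactly when that of $G_{2m}$ is.
By Section \ref{sec:2} this is equivalent to \eqref{eq:1.1} for $r=m$.
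\end{proof}

\begin{remark}\label{rem:6.1}
The order $\la\log\la$ in Theorem \ref{the:3.1} cannot be lowered. At
$s=1/2$, the middle term on the right of \eqref{eq:6.4} equals
$2A^E\la\log\la+O(\la)$, by Mertens' estimate
$\sum_{n\le L}\La(n)/n=\log L+O(1)$. Every other constituent of
$H^\la(1/2)$ is $O(\la)$. Hence $H^\la(1/2)=-2A^E\la\log\la+O(\la)$.
\end{remark}

\end{document}
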